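\documentclass[reqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}
\newcommand\Explore{\textsc{Explore}}

\begin{document}
\title{Long cycles in random subgraphs via a search with rotations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Krivelevich, Lee and Sudakov proved that if the edges of a graph of minimum
degree at least $k$ are kept independently with probability $p$, where
$pk\to\infty$, then with high probability a cycle of length at least
$(1-o(1))k$ survives. We prove this with one search procedure and one double
count. The proof uses only the average degree $d$ of the graph, and gives a
cycle longer than $d-6/p$ whenever $pd\ge 8$.
\end{abstract}

For a finite simple graph $G$ and $0<p\le 1$, write $G_p$ for the random graph
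on $V(G)$ in which the edges of $G$ appear independently, each with
probability $p$. When $G$ is complete this is the binomial random graph, whose
long cycles are well understood. Krivelevich, Lee and Sudakov~\cite{KLS} asked
what can be said if we know only that $G$ has minimum degree at least $k$, with
no upper bound on its order. Among their answers is the following theorem, in
which \emph{whp} means with probability $1-o(1)$ as $k\to\infty$.

\begin{theorem}\label{tmin}
For each $k$ let $G=G(k)$ be a graph of minimum degree at least $k$, and let
$p=p(k)$ satisfy $pk\to\infty$. Then whp $G_p$ has a cycle of length at least
$(1-o(1))k$.
\end{theorem}

The simplest earlier proof that we know of is due to Riordan~\cite{R}. It uses
several counting arguments to control the shape of a depth-first search forest,
and then forms the cycle either from one long chord or from a chain of
overlapping chords. Following the same strategy, Ehard and Joos~\cite{EJ}
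obtained length $(1-O(c^{-1/5}))k$ for $p=c/k$. Recently Christoph, M\"uyesser
and Wigderson~\cite{CMW} showed that minimum degree can be replaced by average
degree, using the regularity lemma and a structure theorem originating in work
of Pokrovskiy.

In this note we give a proof that needs no analysis of a forest. It yields the
following explicit statement, which implies all of the bounds just mentioned.

\begin{theorem}\label{tav}
Let $G$ have $n$ vertices and average degree $d$, and suppose that $pd\ge 8$.
With probability at least $1-e^{-n/6}$, the graph $G_p$ has a cycle of length
greater than $d-6/p$.
\end{theorem}

As in Krivelevich and Sudakov~\cite{KS} and in~\cite{KLS,R}, we reveal $G_p$ by
a search that finds only $O(n)$ edges, and so is unlikely to examine more than
$O(n/p)$. Our search also uses the rotations of P\'osa~\cite{P}. Counting the
successors of the neighbours of an endvertex goes back to Dirac~\cite{D}, and
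Lemma~\ref{luntested} below is modelled on a known way of proving the
Erd\H{o}s--Gallai theorem~\cite{EG}, in which one counts the edges meeting the
endvertices obtained by rotating a longest path. What is new here is an order
of extensions and rotations that permits such a count while finding only $O(n)$
edges.

Fix an integer $\ell\ge 2$. To \emph{test} an edge of $G$ is to reveal whether
it is \emph{present}, that is, whether it lies in $G_p$. The search will also
\emph{mark} vertices, and marks are never removed. At the start all edges are
untested and all vertices are unmarked. All choices are made according to a
fixed ordering of $V(G)$.

The recursive procedure $\Explore(P)$ takes a path $P$ in $G_p$ whose last
vertex $v$ is unmarked. For a vertex $w\ne v$ of $P$, let $w^+$ be its
successor on $P$.

\begin{enumerate}
\item \emph{Extend.} While there is an untested edge $vw$ with $w$ unmarked and
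not on $P$, test it. If it is present, call $\Explore(Pw)$, where $Pw$ is $P$
with $w$ appended.

\item \emph{Mark.} If $v$ is by now marked, return. Otherwise mark $v$, let
$W_v$ be the set of the last $\ell$ vertices of $P$ (all of them, if there are
fewer), and test every untested edge from $v$ to $V(P)\setminus W_v$.

\item \emph{Rotate.} While there is an untested edge $vw$ with $w\in W_v$ and
$w^+$ unmarked, test it. If it is present, call $\Explore(P')$, where $P'$
follows $P$ as far as $w$, crosses to $v$, and follows $P$ backwards to $w^+$.
When no such untested edge remains, return.
\end{enumerate}

After a subcall returns, the call that made it resumes with its own path $P$,
unchanged. The whole search consists of calling $\Explore$ on a one-vertex path
at an unmarked vertex, for as long as there is one. Two properties are
immediate.
\begin{enumerate}
\item[(a)] When $\Explore(P)$ returns, the last vertex of $P$ is marked.
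\item[(b)] The path of any call nested within $\Explore(P)$ contains all
vertices of $P$.
\end{enumerate}
Each subcall uses up an untested edge, so every call returns. By (a) the search
therefore ends, and each vertex is marked by exactly one call. The next two
lemmas hold whatever the outcomes of the tests.

\begin{lemma}\label{lcalls}
The search makes at most $2n$ calls.
\end{lemma}
\begin{proof}
A vertex $w$ is appended in Step~1 at most once: by (b) it stays on the current
path until $\Explore(Pw)$ returns, and by (a) it is marked from then on. So at
most $n$ calls append a vertex. Any other call makes no subcall in Step~1, so
it reaches Step~2 with its last vertex still unmarked, and marks it. There are
at most $n$ such calls.
\end{proof}

\begin{lemma}\label{luntested}
At most $\ell n/2$ edges of $G$ are never tested.
\end{lemma}
\begin{proof}
Let $U$ be the set of these edges. For each vertex $v$, consider the call that
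marks $v$. Let $M_v$ be the set of all vertices that are marked at the moment
this call returns, and let $N_v=\{w\in W_v: vw\in U\}$. Since Step~3 has ended
at that moment, $w\mapsto w^+$ is an injection from $N_v$ into $W_v\cap M_v$.
Hence
\begin{equation}\label{count}
 |N_v|+|N_v\setminus M_v|\le |W_v\cap M_v|+|W_v\setminus M_v|\le \ell .
\end{equation}
It suffices to show that when \eqref{count} is summed over all vertices, each
edge $uv\in U$ is counted at least twice on the left.

Say $u$ is marked before $v$. When $u$ is marked, Step~1 of the call marking it
has just ended, although $v$ is unmarked and $uv$ is untested. So $v$ lies on
the path of this call. As Step~2 does not test $uv$, we have $v\in N_u$.

If $v\notin M_u$, then the edge is counted a second time in $N_u\setminus M_u$.
If $v\in M_u$, then the call marking $v$ is nested within the call marking $u$,
so by (b) its path contains $u$. Its Step~2 does not test $uv$ either, so
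$u\in N_v$, and again the edge is counted a second time.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{tmin} and~\ref{tav}]
For Theorem~\ref{tav}, run the search with $\ell=\lfloor d-6/p\rfloor$. Note
that $\ell\ge2$, since $d-6/p\ge 2/p$. Each test concerns a fresh edge,
determined by the earlier outcomes, so we may regard the outcomes as the
initial terms of an infinite sequence of independent trials with success
probability $p$.

Suppose that $G_p$ has no cycle longer than $\ell$. Then every test in Step~2
fails, since an edge from $v$ to $V(P)\setminus W_v$ would close such a cycle
along $P$. Thus every successful test starts a new call, and by
Lemma~\ref{lcalls} at most $2n$ tests succeed. By Lemma~\ref{luntested},
however, at least $(d-\ell)n/2\ge 3n/p$ tests are made. So the number $X$ of
successes in the first $\lceil 3n/p\rceil$ trials is at most $2n$.

Now $X$ is binomial with mean $\mu\ge 3n$. Chernoff's inequality
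$\mathbb{P}(X\le(1-\delta)\mu)\le e^{-\delta^2\mu/2}$, with $\delta=1/3$, gives
$\mathbb{P}(X\le 2n)\le e^{-n/6}$. Hence with probability at least $1-e^{-n/6}$
there is a cycle of length at least $\ell+1>d-6/p$, proving Theorem~\ref{tav}.

Theorem~\ref{tmin} follows, since there $d\ge k$, $n>k$, $pd\to\infty$ and
$6/p=o(k)$.
\end{proof}

\end{document}
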